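\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\R{{\mathbb R}}
\def\bt{{\mathbf t}}
\def\bk{{\mathbf k}}
\def\bA{{\mathbf A}}
\def\cR{{\mathcal R}}
\def\eps{\varepsilon}
\DeclareMathOperator{\mes}{mes}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{Tail Asymptotics for the Extremes of Multivariate Gaussian\\ Random Fields of Arbitrary Smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X=(X_1,\dots,X_d)^T$ be a centered, locally stationary Gaussian random field on $\R^N$ whose covariances and cross-covariances are largest on the diagonal. We find the exact asymptotics of
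\[
\P\Big(\max_{t\in A_i}X_i(t)>b_iu,\ i=1,\dots,d\Big),\qquad u\to\infty,
\]
for compact sets $A_i$ that overlap in positive measure, and for several classes of sets that only touch. The number of coordinates, the thresholds and all the smoothness indices are arbitrary, and the field may be anisotropic. The order of the probability is governed by minimal spanning trees on the set of coordinates. The proof reduces the joint tail to the Laplace transform of a weighted sum of the maxima. This reduction needs no regularity beyond sample continuity.
\end{abstract}

\section{Introduction}\label{sec:intro}

The tail of the maximum of a real-valued Gaussian field is well understood. The double sum method gives its exact asymptotics for locally stationary fields \cite{Pickands,Piterbarg,CL}, and the Euler characteristic method gives very sharp approximations for smooth fields \cite{AT}. A change of measure yields other proofs and new formulas for the constants \cite{Yakir,DY}. Without regularity assumptions, Lifshits \cite{Lifshits} showed that the tail is asymptotically determined by the Laplace transform of the maximum.

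Much less is known about the probability that several dependent fields all exceed high levels, each at a location of its own. Particular bivariate processes on the line are treated in \cite{Anshin,HJ,DJR}. Zhou and Xiao \cite{ZX} obtained the exact asymptotics for bivariate fields on $\R^N$ with smoothness indices $\alpha_1,\alpha_2<2$, a twice differentiable isotropic cross correlation, and Jordan measurable index sets. They asked about the endpoint $\alpha_i=2$, about anisotropic and non-stationary fields, and about three or more coordinates. They also left without a general formula the case of sets that meet in a null set.

Since then, Cheng and Xiao \cite{CX} have treated nondegenerate bivariate fields with $C^2$ paths on rectangles, with a super-exponentially small error. The vector-valued double sum method of D\k{e}bicki, Hashorva and Wang \cite{DHW} concerns exceedances at a common location; see \cite{INS} for recent developments. Its extension by Ievlev and Kriukov \cite{IK} allows different locations. However, it requires a unique most likely point and a locally additive covariance, whereas here the most likely points fill a diagonal.

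Rough cross correlations are common in spatial statistics. In the parsimonious Mat\'ern model of \cite{GKS}, for instance, the smoothness of a cross correlation is the average of the two marginal ones. We therefore impose no differentiability at all.

Let $\{X(t),t\in\R^N\}$ be a centered continuous $\R^d$-valued Gaussian field, and put $r_{ij}(s,t)=\E[X_i(s)X_j(t)]$. Products, quotients, minima and maxima of vectors in $\R^N$ are taken componentwise, and $z^{(n)}$ is the $n$th component of $z$. Our assumptions are as follows.
\begin{itemize}
\item[i)] The matrix $\Sigma=(\rho_{ij})$, $\rho_{ij}=r_{ij}(t,t)$, is nonsingular and does not depend on $t$. Moreover $\delta_{ij}(s,t):=\rho_{ij}-r_{ij}(s,t)>0$ for $s\ne t$ and all $i,j$.
\item[ii)] There are functions $a_{ij}=a_{ji}:(0,\infty)\to(0,\infty)^N$, whose components vary regularly at infinity with negative indices, such that
\[
\lim_{\lambda\to\infty}\lambda\,\delta_{ij}\big(t+a_{ij}(\lambda)z,\,t\big)=h_{ij}(t,z)
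\]
locally uniformly in $(t,z)$. Here $h_{ij}$ is continuous, and positive for $z\neq0$.
\item[iii)] For each $n$, the ratio of any two of the functions $a^{(n)}_{ij}(\lambda)$, $a^{(n)}_{ij}(\lambda^2)$, $1\le i,j\le d$, has a limit in $[0,\infty]$.
\end{itemize}
The basic example of ii) and iii) is
\begin{equation}\label{power}
\delta_{ij}(s,t)\sim c_{ij}|s-t|^{\alpha_{ij}}\quad\text{as }|s-t|\to0,\text{ locally uniformly},
\end{equation}
with $c_{ij},\alpha_{ij}>0$. In this case we take $a_{ij}^{(n)}(\lambda)=\lambda^{-1/\alpha_{ij}}$ and write $\alpha_i=\alpha_{ii}\in(0,2]$. The assumptions also allow logarithmic factors, coefficients that depend on location and direction, and different exponents along different axes. The Cauchy--Schwarz inequality for the increments of $X_i$ and $X_j$ gives
\begin{equation}\label{CS}
\delta_{ij}(s,t)+\delta_{ij}(t,s)\le2\sqrt{\delta_{ii}(s,t)\,\delta_{jj}(s,t)},
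\end{equation}
so \eqref{power} forces $2\alpha_{ij}\ge\alpha_i+\alpha_j$.

For nonempty compact sets $A_1,\dots,A_d$ and a vector $b\in\R^d$ with at least one positive entry, we study
\[
P(u)=\P(M_i>b_iu,\ i=1,\dots,d),\qquad M_i=\max_{t\in A_i}X_i(t).
\]
Theorem \ref{thm:red} is a multivariate counterpart of Lifshits' theorem and needs none of i)--iii). Theorem \ref{thm:main} gives the asymptotics of $P(u)$ under i)--iii). It contains \cite[Theorem 2.1]{ZX} and covers the endpoint, anisotropy, local non-stationarity and all $d$. Theorem \ref{thm:null} treats null intersections.

The main difficulty is that the $d$ maxima are located near one another at many different scales. We avoid double sums by first proving a local limit theorem for the vector of maxima, and then applying the change of measure of \cite{Yakir,DY} to the Laplace transform.

Some questions remain. We obtain leading terms only. For null intersections outside the scope of Theorem \ref{thm:null}, we have the reduction but no explicit formula. We do not treat $d\ge3$ coordinates whose pairwise covariances cannot be maximized simultaneously.

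Section \ref{sec:main} states the results and applies them to Mat\'ern fields. Section \ref{sec:proofs} derives them from four lemmas, which are proved in Section \ref{sec:lemmas}.

We write $\mes_n$ for $n$-dimensional Lebesgue measure, $\mes=\mes_N$, and $\mes_0=1$. Inequalities involving vectors are componentwise. The positive constants $c,C$ may change from line to line. We use Gaussian concentration in the following form: if $G$ is a centered continuous Gaussian field on a compact space with variances at most $v$, then for $y,p>0$,
\begin{equation}\label{conc}
\P(\max G>\E\max G+y)\le e^{-y^2/(2v)},\qquad \E e^{p\max G}\le e^{p\E\max G+p^2v/2}.
\end{equation}

\section{Main Results and Discussions}\label{sec:main}

We begin with a single Gaussian vector $\xi\sim N(0,\Sigma)$; see \cite{HH}. There is a unique $w\in\R^d$ with $w\ge0$, $\Sigma w\ge b$ and $w^T(\Sigma w-b)=0$. Put $\sigma^2=w^T\Sigma w=w^Tb$, and split the coordinates into
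\[
I=\{i:w_i>0\},\qquad K=\{k\notin I:(\Sigma w)_k=b_k\},\qquad J=\{j:(\Sigma w)_j>b_j\}.
\]
The set $I$ is nonempty, and we assume $1\in I$. If $\varphi$ is the density of $\xi_I$, then
\begin{equation}\label{Psi}
\Psi(u):=\P(\xi_I>ub_I)\sim\varphi(0)\,e^{-\sigma^2u^2/2}\prod_{i\in I}(w_iu)^{-1}.
\end{equation}
For two unit-variance coordinates with correlation $\rho$ and $b=(1,1)^T$, we have $w_1=w_2=1/(1+\rho)$.

\begin{theorem}\label{thm:red}
Let $X_1,\dots,X_d$ be centered, jointly Gaussian, sample continuous fields on compact metric spaces $A_1,\dots,A_d$, and let $\rho_{ij}=\max_{A_i\times A_j}r_{ij}$. Suppose that $r_{ij}(t_i,t_j)=\rho_{ij}$ for all $i,j$ at some point $(t_1,\dots,t_d)$, that $\Sigma=(\rho_{ij})$ is nonsingular, and that $w=\Sigma^{-1}b>0$. Then, as $u\to\infty$,
\[
P(u)\sim\Psi(u)\,e^{-\sigma^2u^2/2}\,\E e^{uw^TM}\sim\frac{\Psi(u)}{\P(w^T\xi>\sigma^2u)}\,\P(w^TM>\sigma^2u).
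\]
In particular, for any two such fields with unit variance and maximal cross correlation $\rho\in(-1,1)$,
\[
\P(M_1>u,\,M_2>u)\sim\frac{1+\rho}{u\sqrt{\pi(1-\rho)}}\,\P(M_1+M_2>2u).
\]
\end{theorem}

The case $d=1$ is due to Lifshits \cite{Lifshits}.

Now assume i)--iii). For $i\in I\cup K$ and $j\in I$, define the scales
\[
\ell_{ij}=\begin{cases}a_{ij}(u^2),&i\in I,\\ a_{ij}(u),&i\in K,\end{cases}\qquad
q_i=\min_{j\in I}\ell_{ij},\qquad \theta_{ij}=\lim_{u\to\infty}\frac{q_i}{\ell_{ij}}.
\]
For distinct $i,j\in I$, put
\[
L_{ij}=\min\Big\{\ell_{ij},\ \min_{k\in K}\max(\ell_{ki},\ell_{kj})\Big\}.
\]
Thus $L_{ij}=\ell_{ij}$ when $K=\emptyset$, which is the case for almost every $b$. For each $n$, order the edges $ij$ of the complete graph on $I$ by the order of magnitude of $L^{(n)}_{ij}$, and fix a minimal spanning tree $\mathcal T_n$. Minimality means that
\begin{equation}\label{mst}
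L_e^{(n)}=O\big(L_{ij}^{(n)}\big)\quad\text{for every edge $e$ on the path from $i$ to $j$ in }\mathcal T_n .
\end{equation}
The order of $P(u)/\Psi(u)$ will be
\[
\Pi(u)=\prod_{n=1}^N\frac{\prod_{e\in\mathcal T_n}L_e^{(n)}}{\prod_{i\in I}q_i^{(n)}} .
\]

To describe the constant, parametrize $\bt=(t_i)_{i\in I}$ by $t\in\R^N$ and $x=(x_e^{(n)})\in\R^{N(|I|-1)}$ through
\begin{equation}\label{coord}
t_1=t,\qquad t_i^{(n)}-t_j^{(n)}=L_e^{(n)}x_e^{(n)}\quad(e=ij\in\mathcal T_n,\ i>j).
\end{equation}
For $k\in K$ put $t_k^{(n)}=t_j^{(n)}$, where $j=j(k,n)\in I$ is a fixed index with $\theta^{(n)}_{kj}=1$. By \eqref{mst} and iii), the limits
\begin{equation}\label{xij}
x_{ij}=\lim_{u\to\infty}(t_i-t_j)/\ell_{ij},\qquad i\in I\cup K,\ j\in I,
\end{equation}
exist and are linear functions of $x$. For $i,j\in I$ and $k\in K$, let
\[
f_{ij}(z,z')=w_iw_jh_{ij}(t,\,x_{ij}+\theta_{ij}z-\theta_{ji}z'),\qquad
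\psi_k=\min_{z\in\R^N}\sum_{j\in I}w_jh_{kj}(t,\,x_{kj}+\theta_{kj}z).
\]
Let $(W_i)_{i\in I}$ be the continuous Gaussian field on $\R^N$ with
\begin{equation}\label{W}
\begin{split}
\E W_i(z)&=-\sum_{j\in I}\big(f_{ij}(z,0)-f_{ij}(0,0)\big),\\
\Cov(W_i(z),W_j(z'))&=f_{ij}(z,0)+f_{ij}(0,z')-f_{ij}(z,z')-f_{ij}(0,0).
\end{split}
\end{equation}
Its existence is shown in the proof of Lemma \ref{lem:limit}. Write $\cR_S(f)=\sup_Se^f/\int_Se^{f(z)}dz$ and $\cR=\cR_{\R^N}$. With $B=\Sigma_{KI}\Sigma_{II}^{-1}$ and $\zeta=\xi_K-B\xi_I$, define
\begin{equation}\label{H}
\mathcal H(t)=\int_{\R^{N(|I|-1)}}e^{-\sum_{i<j}f_{ij}(0,0)}\;\E\Big[\prod_{i\in I}\cR(W_i)\Big]\;\P(\zeta_k>\psi_k,\ k\in K)\,dx .
\end{equation}
There is no integration if $|I|=1$, and the last factor is $1$ if $K=\emptyset$.

Finally, for $j\in J$ let $g_j(t)=\max_{s\in A_j}\sum_{i\in I}w_ir_{ji}(s,t)-b_j$, and put
\[
A=\Big\{t\in\bigcap_{i\in I\cup K}A_i:\ g_j(t)>0\text{ for all }j\in J\Big\}.
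\]
We assume that $\mes(A)$ does not change when $g_j>0$ is replaced by $g_j\ge0$. Since $g_j>0$ on $A_j$, this is automatic, and $A=\bigcap_{i=1}^dA_i$, if $J=\emptyset$ or if all the $A_i$ coincide.

\begin{theorem}\label{thm:main}
Under i)--iii), the function $\mathcal H$ is positive and locally bounded. For compact sets $A_1,\dots,A_d\subset\R^N$ as above,
\[
P(u)=\Big(\int_A\mathcal H(t)\,dt+o(1)\Big)\,\Pi(u)\,\Psi(u),\qquad u\to\infty .
\]
\end{theorem}

The constant can often be evaluated. Let $\chi$ be the centered Gaussian field on $\R^N$ with covariance $|z|^\alpha+|z'|^\alpha-|z-z'|^\alpha$. The Pickands and Piterbarg constants are
\[
H_\alpha=\lim_{T\to\infty}T^{-N}\E\sup_{z\in[0,T]^N}e^{\chi(z)-|z|^\alpha},\qquad
\mathcal P_\alpha(\vartheta)=\E\sup_{z\in\R^N}e^{\chi(z)-(1+\vartheta)|z|^\alpha}.
\]
Under \eqref{power}, put $\Theta_i(u)=H_{\alpha_i}(c_{ii}w_i^2u^2)^{N/\alpha_i}$.

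\begin{corollary}\label{cor}
Assume i), \eqref{power}, $w>0$ and $\mes(A)>0$. Below, $\mathcal T$ runs over the spanning trees on $\{1,\dots,d\}$.
\begin{itemize}
\item[(a)] $P(u)\sim\mathcal H\mes(A)\,u^\gamma\Psi(u)$, where $\mathcal H\in(0,\infty)$ is constant and
\[
\gamma=2N\Big(\sum_{i=1}^d\frac1{\min_j\alpha_{ij}}-\max_{\mathcal T}\sum_{ij\in\mathcal T}\frac1{\alpha_{ij}}\Big).
\]
\item[(b)] Let $\alpha_{ij}=2$ for all $i\ne j$, and put $\tau=\sum_{\mathcal T}\prod_{ij\in\mathcal T}w_iw_jc_{ij}$. Then
\[
P(u)\sim\mes(A)\Psi(u)\Big(\frac{\pi^{d-1}}{\tau u^{2(d-1)}}\Big)^{N/2}\prod_{i:\alpha_i<2}\Theta_i(u)\prod_{i:\alpha_i=2}\Big(\frac{u^2w_i}{\pi}\sum_{j=1}^dw_jc_{ij}\Big)^{N/2}.
\]
\item[(c)] Let $d=2$, $\alpha_1\le\alpha_2$ and $\beta=\alpha_{12}$. Then
\[
P(u)\sim\mes(A)\Psi(u)\Theta_1(u)\times\begin{cases}
\Theta_2(u)\int_{\R^N}e^{-u^2w_1w_2c_{12}|x|^\beta}dx,&\beta>\alpha_2,\\[2pt]
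\mathcal P_\beta\big(w_1c_{12}/(w_2c_{22})\big),&\beta=\alpha_2>\alpha_1,\\[2pt]
1,&\beta<\alpha_2 .
\end{cases}
\]
In the only other case, $\alpha_1=\alpha_2=\beta$, part (a) holds with $\gamma=2N/\beta$.
\end{itemize}
\end{corollary}

The next theorem allows $\mes(A)=0$. A convex body is a compact convex set with nonempty interior.

\begin{theorem}\label{thm:null}
Assume i), \eqref{power}, $d\ge2$, $w>0$, $A=\bigcap_iA_i\neq\emptyset$, and $\alpha_{ij}=\beta$ for all $i\ne j$. Put $\Phi(x_1,\dots,x_d)=\sum_{i<j}w_iw_jc_{ij}|x_i-x_j|^\beta$.
\begin{itemize}
\item[(a)] If $\beta>\max_i\alpha_i$ and each $A_i$ is a finite union of convex bodies, then
\[
P(u)\sim\Psi(u)\prod_{i=1}^d\Theta_i(u)\int_{A_1\times\dots\times A_d}e^{-u^2\Phi(\bt)}\,d\bt .
\]
\item[(b)] Let the $\alpha_i$ be arbitrary, let the $A_i$ be $N$-dimensional convex polytopes, and let $A$ have dimension $N_0$. Then
\[
P(u)\sim\mes_{N_0}(A)\,u^{\gamma-2(N-N_0)/\beta}\,\Psi(u)\int e^{-\Phi(\mathbf x)}\,\E\Big[\prod_{i=1}^d\cR_{S_i}(W_i)\Big]d\mathbf x ,
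\]
and the integral is positive and finite. It extends over $\mathbf x=(x_i)\in\prod_i\Gamma_i$ with $x_1$ orthogonal to $A-A$, where $\Gamma_i$ is the tangent cone of $A_i$ at the relative interior points of $A$. The field $W$ is given by \eqref{W} with $x_{ij}=x_i-x_j$. We take $S_i=\R^N$ if $\alpha_i<\beta$, and $S_i=\Gamma_i-x_i$ otherwise.
\end{itemize}
\end{theorem}

\begin{remark}\leavevmode
\begin{itemize}
\item Theorem 2.1 of \cite{ZX} is the first case of Corollary \ref{cor}(c) with $\beta=2$, $w_i=1/(1+\rho)$ and Jordan measurable sets. Part (b) of the corollary shows that this formula does not extend to $\alpha_i=2$: there $c_{ii}$ must be replaced by $c_{ii}+c_{12}$. Differentiability of the paths plays no role.
\item Theorem 2.2 of \cite{ZX} follows from Theorem \ref{thm:null}(a) by approximating its Jordan sets from inside and outside by unions of cubes. Curved contact produces new powers. For $d=\beta=2$ and two externally tangent balls, the integral has order $u^{-(3N+1)/2}$.
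\item The coordinates in $K$ affect only the constant in $\P(\xi>ub)$, but they can change the order of $P(u)$. Take $d=3$, $b=(1,1,1)^T$, $\rho_{ii}=1$, $\rho_{12}=1/2$ and $\rho_{13}=\rho_{23}=3/4$, so that $K=\{3\}$. Consider the covariance $(\Sigma-\eta V)e^{-|s-t|^2}+\eta Ve^{-|s-t|^\alpha}$, where $\alpha<1$, $\eta$ is small, and $V$ has rows $(1,0,1)$, $(0,1,1)$, $(1,1,2)$. Then $\Pi(u)=u^{3N/\alpha}$, whereas without $X_3$ it would be $u^{4N/\alpha-N}$.
\end{itemize}
\end{remark}

We close with the multivariate Mat\'ern model \cite{GKS}. Here $r_{ij}(s,t)=\rho_{ij}\mathcal M_{\nu_{ij}}(\varkappa_{ij}|s-t|)$, and $\mathcal M_\nu(y)=2^{1-\nu}y^\nu K_\nu(y)/\Gamma(\nu)$ is strictly decreasing. As $y\downarrow0$,
\[
1-\mathcal M_\nu(y)\sim\frac{\Gamma(1-\nu)}{\Gamma(1+\nu)}\Big(\frac y2\Big)^{2\nu}\ \ (\nu<1),\qquad \frac{y^2}2\log\frac1y\ \ (\nu=1),\qquad\frac{y^2}{4(\nu-1)}\ \ (\nu>1).
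\]
Thus ii) and iii) hold with the scales $\lambda^{-1/(2\nu)}$, $(\lambda\log\lambda)^{-1/2}$ and $\lambda^{-1/2}$, respectively. Theorem \ref{thm:main} therefore applies to every valid Mat\'ern model in which $\Sigma$ is nonsingular and has positive entries. The range covered in \cite{ZX} is $d=2$ and $\nu_{11},\nu_{22}<1<\nu_{12}$.

For example, consider the parsimonious model $2\nu_{ij}=\nu_{ii}+\nu_{jj}$, with $w>0$, $\mes(A)>0$, and $\nu_{11}<\nu_{jj}<1$ for $j\ne1$. The minimal tree is the star centered at $1$. For $i,j\ne1$ we have $\theta_{1j}=\theta_{ij}=x_{ij}=0$. The computation for the last case of Corollary \ref{cor}(c) gives $P(u)\sim\mes(A)\Theta_1(u)\Psi(u)$. Only the roughest coordinate contributes to the prefactor.

\section{Proofs of the main results}\label{sec:proofs}

Let $\bA=\prod_{i\in I}A_i$. For $\bt\in\bA$ and $i\in I\cup K$, put
\[
Z(\bt)=\sum_{j\in I}w_jX_j(t_j),\qquad m_i(s)=\sum_{j\in I}w_j\delta_{ij}(s,t_j),\qquad \Delta(\bt)=\sigma^2-\Var Z(\bt)=\sum_{j\in I}w_jm_j(t_j).
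\]
Note that $w^TM=\max_{\bA}Z$. Let $\P_\bt$ have density proportional to $e^{uZ(\bt)}$ with respect to $\P$. Under $\P_\bt$,
\begin{equation}\label{tilt}
X_i(s)=u\sum_{j\in I}w_jr_{ij}(s,t_j)+\tilde X_i(s),
\end{equation}
where $\tilde X$ has the original law of $X$. For $i\in I\cup K$ the drift equals $ub_i-um_i(s)$. Define
\[
P_0(u)=\P(M_i>b_iu,\ i\in I\cup K),\qquad
\Lambda(u,v)=e^{-\sigma^2u^2/2}\,\E\big[e^{uw^TM};\ M_K-BM_I>v\big].
\]
When $K=\emptyset$, the restriction in $\Lambda$ is void. The following lemma is the key step.

\begin{lemma}\label{lem:red}
Let the $X_i$ be centered, jointly Gaussian, continuous fields on compact metric spaces $A_i$. Let $\Sigma$ be positive definite, with $\delta_{ij}=\rho_{ij}-r_{ij}\ge0$ for all $i,j$.
\begin{itemize}
\item[(a)] For every $\eps\in(0,1)$ there is $c>0$ such that, for large $u$,
\[
(1-\eps)\Lambda(u,\eps)-e^{-cu}\le P_0(u)/\Psi(u)\le(1+\eps)\Lambda(u,-\eps)+e^{-cu}.
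\]
\item[(b)] Suppose that, for large $u$, the events $\mathcal E_u$ satisfy $\P_\bt(\mathcal E_u)\le e^{-u}$ whenever $\Delta(\bt)\le1/u$. Then $\P(M_I>ub_I,\ \mathcal E_u)=O(e^{-cu}\Psi(u))$ for some $c>0$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:red}]
Here $K=J=\emptyset$. Since $\Delta$ vanishes somewhere, $\Lambda\ge1$, and Lemma \ref{lem:red}(a) gives the first equivalence. Applying it to the single field $Z$, with threshold $\sigma^2u$, gives the second. The bivariate formula follows from \eqref{Psi}.
\end{proof}

From now on we assume i)--iii). Fix a closed ball $E$ that contains all the $A_i$ in its interior.

\begin{lemma}\label{lem:rv}
There is $\kappa>0$ such that the following hold for $s,s',t\in E$ and large $\lambda$, with $z=(s-t)/a_{ij}(\lambda)$.
\begin{itemize}
\item[(a)] $\lambda\delta_{ij}(s,t)\ge c|z|^\kappa-C$. If $|z|\le4\sqrt N$, then also $\lambda\delta_{ij}(s,t)\le C|z|^\kappa$.
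\item[(b)] For each $\eta>0$, if $\lambda\ge\lambda_\eta$ and $|(s'-s)/a_{ij}(\lambda)|\le4\sqrt N$, then
\[
\lambda|\delta_{ij}(s',t)-\delta_{ij}(s,t)|\le\eta\lambda\delta_{ij}(s,t)+C_\eta .
\]
\end{itemize}
\end{lemma}

For $i\in I$, put $Y_i(z)=uw_i\big(X_i(t_i+q_iz)-X_i(t_i)\big)$ and $S_i^u=(A_i-t_i)/q_i$. Suppose that the sets $A_i$, $i\in I$, have positive measure. Inserting $1=\int_\bA e^{uZ(\bt)}d\bt\big/\int_\bA e^{uZ(\mathbf s)}d\mathbf s$ into $\Lambda$, as in \cite{Yakir,DY}, gives the exact identity
\begin{equation}\label{DY}
\begin{split}
\Lambda(u,v)&=\Big(\prod_{i\in I}\prod_{n=1}^Nq_i^{(n)}\Big)^{-1}\int_\bA e^{-u^2\Delta(\bt)/2}\,\Xi_u(\bt,v)\,d\bt,\\
\Xi_u(\bt,v)&=\E_\bt\Big[\prod_{i\in I}\cR_{S_i^u}(Y_i);\ M_K-BM_I>v\Big].
\end{split}
\end{equation}
Call $A_i$ \emph{thick} if $\mes\big(S_i^u\cap(z+[-1,1]^N)\big)\ge c$ for all $z\in S_i^u$ and large $u$. Finite unions of axis-parallel cubes are thick. So are finite unions of convex bodies, when the components of $q_i$ are equal. For $k\in K$, let $\psi_k^u=u\min_{s\in A_k}m_k(s)$.

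\begin{lemma}\label{lem:bound}
If the $A_i$, $i\in I$, are thick, then for large $u$, all $\bt\in\bA$ and all $v\ge-1$,
\[
e^{-u^2\Delta(\bt)/2}\,\Xi_u(\bt,v)\le C\exp\Big(-\frac14u^2\Delta(\bt)-\frac12\sum_{k\in K}\psi_k^u\Big).
\]
\end{lemma}

\begin{lemma}\label{lem:limit}
Let $u\to\infty$ along a sequence. Let $\bt\in\bA$ and the points $t_k$, $k\in K$, depend on $u$ in such a way that all $t_i\to t$ and the limits \eqref{xij} exist. For $i\in I\cup K$, suppose that $S_i^u=(A_i-t_i)/q_i$ lies in a fixed closed convex set $S_i$ with nonempty interior, and that $\mes(Q\cap S_i\setminus S_i^u)\to0$ for every cube $Q$. For $k\in K$, suppose that $S_k=\R^N$. Then $u^2\Delta(\bt)/2\to\sum_{i<j}f_{ij}(0,0)$ and
\[
\liminf\Xi_u(\bt,v)\ge\E\Big[\prod_{i\in I}\cR_{S_i}(W_i)\Big]\,\P(\zeta_k>\psi_k+v,\ k\in K)>0 .
\]
If the $A_i$, $i\in I$, are thick, then $\Xi_u(\bt,v)$ converges to this lower bound.
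\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $A_0=\bigcap_{i\in I\cup K}A_i$. We first prove that
\begin{equation}\label{P0}
\frac{P_0(u)}{\Pi(u)\Psi(u)}\to\int_{A_0}\mathcal H(t)\,dt .
\end{equation}
Let $\mathcal H(t,v)$ be given by \eqref{H} with $\psi_k+v$ in place of $\psi_k$, and let $|v|\le1$. The substitution \eqref{coord} in \eqref{DY} gives
\begin{equation}\label{DY2}
\frac{\Lambda(u,v)}{\Pi(u)}=\iint1_{\{\bt\in\bA\}}\,e^{-u^2\Delta(\bt)/2}\,\Xi_u(\bt,v)\,dt\,dx .
\end{equation}
We claim that, for $\bt\in\bA$,
\begin{equation}\label{coercive}
u^2\Delta(\bt)+\sum_{k\in K}\psi_k^u\ge c|x|^\kappa-C .
\end{equation}
Let $e=ij\in\mathcal T_n$. If $L_e^{(n)}=\ell_{ij}^{(n)}$, Lemma \ref{lem:rv}(a) gives $u^2\delta_{ij}(t_i,t_j)\ge c|x_e^{(n)}|^\kappa-C$. Otherwise $L_e^{(n)}=\max(\ell_{ki}^{(n)},\ell_{kj}^{(n)})$ for some $k\in K$. For every $s$, the component $s^{(n)}$ is at distance at least $L_e^{(n)}|x_e^{(n)}|/2$ from one of $t_i^{(n)},t_j^{(n)}$. The same lemma then gives $\psi_k^u\ge c|x_e^{(n)}|^\kappa-C$. This proves \eqref{coercive}.

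Suppose first that the $A_i$ are finite unions of axis-parallel cubes. By Lemma \ref{lem:bound} and \eqref{coercive}, the integrand in \eqref{DY2} is at most $C1_E(t)e^{-c|x|^\kappa}$. For $t$ in the interior of $A_0$, its limit is given by Lemma \ref{lem:limit} with $S_i=\R^N$. If $t\notin A_i$ for some $i\in I$, it eventually vanishes. If $t\notin A_k$ for some $k\in K$, it tends to zero because $\psi_k^u\to\infty$. Dominated convergence gives
\[
\Lambda(u,v)/\Pi(u)\to\int_{A_0}\mathcal H(t,v)\,dt .
\]
Taking all the $A_i$ equal to a large cube shows that $\mathcal H(t,v)$ is positive and locally bounded. It is continuous in $v$, since $\zeta$ is nondegenerate. Also $e^{-cu}=o(\Pi(u))$, by regular variation. Lemma \ref{lem:red}(a) now yields \eqref{P0} for these sets.

General compact sets $A_i$ are decreasing limits of finite unions of cubes, and $P_0$ is monotone in the sets. This gives the upper bound in \eqref{P0}.

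For the lower bound we may assume $\mes(A_0)>0$. Fix $x$. Then $t_i-t$ does not depend on $t$ and tends to zero. By the continuity of translations in $L^1$, we have $\mes\{t\in A_0:t_i\notin A_i\}\to0$. For the same reason, for every cube $Q$,
\[
\int_{A_0}\mes(Q\setminus S_i^u)\,dt=\int_Q\mes\{t\in A_0:t_i+q_iz\notin A_i\}\,dz\to0 .
\]
Hence every sequence $u\to\infty$ has a subsequence along which Lemma \ref{lem:limit} applies, with $S_i=\R^N$, for almost every $t\in A_0$. Apply Fatou's lemma in \eqref{DY2}, first in $t$ and then in $x$. We obtain $\liminf\Lambda(u,v)/\Pi(u)\ge\int_{A_0}\mathcal H(t,v)dt$, and Lemma \ref{lem:red}(a) completes the proof of \eqref{P0}.

It remains to include the coordinates $j\in J$. If $\Delta(\bt)\le1/u$, then $\max_i|t_i-t_1|=o(1)$ by i). So by \eqref{tilt} and \eqref{conc}, for each $\eta>0$ and large $u$,
\begin{equation}\label{slack}
\P_\bt\big(|M_j/u-b_j-g_j(t_1)|\ge\eta\big)\le e^{-u}.
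\end{equation}
For a lower bound on $P(u)$, replace $A_1$ by $A_1\cap\{\min_jg_j\ge\eta\}$. By \eqref{slack} and Lemma \ref{lem:red}(b), the events $\{M_j\le b_ju\}$ are then negligible.

For an upper bound, cover $A_1$ by $A_1\cap\{\min_jg_j\ge-\eta\}$ and the sets $A_1\cap\{g_j\le-\eta\}$, $j\in J$. The latter sets contribute negligibly, by \eqref{slack} and Lemma \ref{lem:red}(b) with $\mathcal E_u=\{M_j>b_ju\}$. In both bounds, apply \eqref{P0} with the modified $A_1$ and let $\eta\downarrow0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Part (a) restates Theorem \ref{thm:main}.

For the field with covariance $e^{-|s-t|^\alpha}$, the classical result \cite[Theorem 7.1]{Piterbarg} is $\P(\max_{[0,1]^N}X>u)\sim H_\alpha u^{2N/\alpha}\P(X(0)>u)$. Comparison with Theorem \ref{thm:main} for $d=1$ gives $H_\alpha=\E\cR(\chi-|\cdot|^\alpha)$, which is the formula of \cite{DY}.

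Suppose that $\alpha_i<\alpha_{ij}$ for all $j\ne i$. Then $\theta_{ij}=0$ for $j\neq i$. By \eqref{W}, $W_i$ is independent of the other coordinates and is a rescaled copy of $\chi-|\cdot|^{\alpha_i}$. Therefore
\begin{equation}\label{Theta}
u^{2N/\alpha_i}\,\E\cR(W_i)=\Theta_i(u).
\end{equation}

In (b), if $\alpha_i=2$, then $W_i(z)$ is a random linear function minus $w_i\sum_jw_jc_{ij}|z|^2$. Completing the square gives $\cR(W_i)=(w_i\sum_jw_jc_{ij}/\pi)^{N/2}$. The remaining integral in \eqref{H} is Gaussian. It equals $(\pi^{d-1}/\tau)^{N/2}$, because by Kirchhoff's theorem $\tau$ is the determinant of the reduced Laplacian with edge weights $w_iw_jc_{ij}$.

In (c), the first case follows from \eqref{Theta}. In the other two we have $\alpha_1<\beta$, by \eqref{CS}, so \eqref{Theta} applies to $i=1$. If $\beta<\alpha_2$, then $W_2$ is deterministic and
\[
\cR(W_2)=\Big(\int e^{-w_1w_2c_{12}|z|^\beta}dz\Big)^{-1},
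\]
which cancels the integral over $x$.

If $\beta=\alpha_2$, put $\vartheta=w_1c_{12}/(w_2c_{22})$ and $W(z)=\chi(z)-|z|^\beta$. After rescaling, the integral over $x$ becomes
\[
\int e^{-\vartheta|x|^\beta}\,\E\cR\big(W-\vartheta|x+\cdot|^\beta\big)\,dx .
\]
Under the measure with density $e^{W(x)}$, the field $W(x+\cdot)-W(x)$ has the original law of $W$. So the integral equals $\E\int e^{W(x)-\vartheta|x|^\beta}\cR(W-\vartheta|\cdot|^\beta)\,dx=\mathcal P_\beta(\vartheta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:null}]
By Theorem \ref{thm:red}, it suffices to evaluate \eqref{DY}. The sets are thick. Put $\ell=u^{-2/\beta}$ and $\diam\bt=\max_{i,j}|t_i-t_j|$, and regard $q_i$ as a scalar. On $\bA$ we have $\Delta\asymp\Phi\asymp\diam^\beta$.

(a) Let $V(\eta)=\mes_{dN}\{\bt\in\bA:\diam\bt\le\eta\}$. The set $\bA$ is a finite union of products of convex bodies. If the factors of such a product share a point $p$, the homothety with center $(p,\dots,p)$ and ratio $1/T\le1$ maps the product into itself and divides $\diam$ by $T$. On the other products, $\diam$ is bounded away from zero. Hence, for small $\eta$ and all $T\ge1$,
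\[
V(T\eta)\le CT^{dN}V(\eta).
\]
It follows that $\int_\bA e^{-u^2\Phi}\asymp V(\ell)$. By Lemma \ref{lem:bound}, the region $\diam\bt>T\ell$ contributes at most $\eps_TV(\ell)$ to this integral and to the integral in \eqref{DY}, where $\eps_T\to0$ as $T\to\infty$.

Fix $T$ and $i$. Consider the $\bt\in\bA$ with $\diam\bt\le T\ell$ for which $t_i$ is within $\sqrt{q_i\ell}$ of $\partial A_i$. Fix the points $t_j$, $j\neq i$. By convexity of the pieces of $A_i$, the section of this set has measure $O(\sqrt{q_i\ell}\,\ell^{N-1})$. If it is nonempty, the corresponding section of $\{\bt\in\bA:\diam\bt\le2T\ell\}$ has measure at least $c\ell^N$. Since $q_i=o(\ell)$, the set has measure $o(V(\ell))$.

On the rest of $\{\diam\bt\le T\ell\}$, every sequence has a subsequence to which Lemma \ref{lem:limit} applies with $S_i=\R^N$. By \eqref{Theta}, uniformly on this set,
\[
e^{-u^2\Delta(\bt)/2}\,\Xi_u\prod_iq_i^{-N}\sim e^{-u^2\Phi(\bt)}\prod_i\Theta_i(u).
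\]
This proves (a).

(b) Write $t_i=t+\ell x_i$, with $t$ in the affine hull of $A$ and $x_1$ orthogonal to $A-A$. The Jacobian is $\ell^{dN-N_0}$. Hoffman's bound \cite{Hoffman} for polytopes gives $\operatorname{dist}(t_1,A)\le C\max_i\operatorname{dist}(t_1,A_i)$, which is at most $C\diam\bt$ on $\bA$. Thus $|\mathbf x|\le C\diam\mathbf x$ there, and Lemma \ref{lem:bound} bounds the integrand by $Ce^{-c|\mathbf x|^\beta}$, with $t$ confined to a bounded set.

If $t\notin A$, then eventually $\bt\notin\bA$. If $t$ is in the relative interior of $A$, then $(A_i-t)/\ell$ increases to $\Gamma_i$ and eventually coincides with it on each bounded set. So for almost every $\mathbf x\in\prod_i\Gamma_i$, Lemma \ref{lem:limit} applies with the stated sets $S_i$; for $\mathbf x\notin\prod_i\Gamma_i$, the integrand vanishes. Dominated convergence finishes the proof, since $\ell^{dN-N_0}\prod_iq_i^{-N}=u^{\gamma-2(N-N_0)/\beta}$.
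\end{proof}

\section{Proof of Lemmas}\label{sec:lemmas}

\begin{proof}[Proof of Lemma \ref{lem:red}]
Fix a small $\eps>0$. In this proof, $c$, $C$ and the constants in $O(\cdot)$ do not depend on $\eps$, and $u$ is large depending on $\eps$. We call terms of size $O(e^{-c\eps u})$ negligible.

\emph{Step 1: localization.} A continuous centered Gaussian field $G$ on a compact metric space is uniformly continuous for its canonical pseudo-metric $d_G$. Consequently, as $\eta\to0$,
\begin{equation}\label{mod}
\E\sup_{d_G(s,t)\le\eta}|G(s)-G(t)|\to0,\qquad\eta^2\log n_G(\eta)\to0,
\end{equation}
where $n_G$ is the covering number; see \cite[Section 1.3]{AT} and \cite[Corollary 3.19]{LT}. We can therefore cover $\bA$ by $n_u=e^{o(u)}$ compact cells $D$ of $d_Z$-diameter at most $\eps/\sqrt u$. Let $\bt_D$ maximize $\Var Z$ on $D$, write $\P_D=\P_{\bt_D}$, and put
\[
p_D=\frac{\exp(u\max_DZ)}{\sum_{D'}\exp(u\max_{D'}Z)},\qquad U_D=p_D\,e^{u(w^TM-Z(\bt_D))}.
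\]
Since $\sum_Dp_D=1$, every random variable $F\ge0$ satisfies
\begin{equation}\label{L}
\mathcal L(F):=e^{-\sigma^2u^2/2}\,\E\big[Fe^{uw^TM}\big]=\sum_De^{-u^2\Delta(\bt_D)/2}\,\E_D[FU_D].
\end{equation}
We have $U_D\le\exp\big(u\max_D(Z-Z(\bt_D))\big)$. By the choice of $\bt_D$, the field $Z-Z(\bt_D)$ has nonpositive mean on $D$ under $\P_D$. So \eqref{conc} and \eqref{mod} give, uniformly in $D$,
\[
\E_DU_D^2\le e^{2\eps^2u+o(u)}.
\]
Let $0\le F\le1$. For small $\eps$, the Cauchy--Schwarz inequality shows that the following changes in \eqref{L} are negligible:
\begin{itemize}
\item discarding the cells with $\Delta(\bt_D)>\eps/u$;
\item discarding, in each term, an event of $\P_D$-probability at most $e^{-c\eps u}$;
\item discarding, in each term, an event on which $F\le e^{-\eps u}$.
\end{itemize}
Since $\P(M_I>ub_I,\mathcal E_u)\le e^{-\sigma^2u^2/2}\mathcal L(1_{\mathcal E_u})$, this and \eqref{Psi} prove (b). For (a), note that
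\begin{equation}\label{F0}
\Lambda(u,v)=\mathcal L\big(1_{\{M_K-BM_I>v\}}\big),\qquad P_0(u)=e^{-\sigma^2u^2/2}\mathcal L(F_0),
\end{equation}
where $F_0=e^{-uw^T(M-ub)}1_{\{M_i>b_iu,\ i\in I\cup K\}}\le1$.

\emph{Step 2: regression.} Fix a cell with $\Delta(\bt)\le\eps/u$, where $\bt=\bt_D$, and work under $\P_D$. The vector $y=(\tilde X_i(t_i))_{i\in I}$ has covariance $\Sigma_\bt=\Sigma_{II}+O(\eps/u)$. Denote its density by $\varphi_\bt$. For $i\in I\cup K$, write
\[
\tilde X_i(s)=B_i(s)^Ty+R_i(s),\qquad B_i(s)=\Sigma_\bt^{-1}\big(r_{ij}(s,t_j)\big)_{j\in I},
\]
so that $R$ is independent of $y$. Let $B_i=\Sigma_{II}^{-1}(\rho_{ij})_{j\in I}$. This is a coordinate vector for $i\in I$, and a row of $B$ for $i\in K$. Put $\bar m_i(s)=um_i(s)+\eps$. Because all the $\delta_{ij}$ are nonnegative,
\begin{equation}\label{slope}
|B_i(s)-B_i|\le C\bar m_i(s)/u .
\end{equation}
By \eqref{tilt}, $X_i(s)=ub_i+B_i^Ty+G_i(s,y)$, where
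\[
G_i(s,y)=R_i(s)-um_i(s)+(B_i(s)-B_i)^Ty .
\]
For $i\in I$ we have $G_i(t_i,y)=-um_i(t_i)\ge-C\eps$.

Let $\Omega_D$ be the event that $|R_i(s)|\le\bar m_i(s)/4$ for all $i\in I$, $s\in A_i$, and that $|R_k(s)|\le\sqrt{\eps u}$ for all $k\in K$, $s\in A_k$. We claim that
\begin{equation}\label{good}
\P_D(\Omega_D^c)+\P_D\big(|y|>\sqrt{\eps u}\big)\le e^{-c\eps u}.
\end{equation}
For $i\in I$, the field $R_i$ is the conditional expectation of $\tilde X_i-\tilde X_i(t_i)$ given $R$. Moreover $d_{X_i}(s,t_i)^2\le2\delta_{ii}(s,t_i)\le Cm_i(s)$. Hence $\Var(R_i(s)/\bar m_i(s))\le C/(\eps u)$. By Jensen's inequality and \eqref{mod},
\[
\E_D\max\frac{|R_i|}{\bar m_i}\le\frac1\eps\,\E_D\sup_{m_i(s)\le u^{-1/2}}|R_i(s)|+\frac{C}{\sqrt u}\to0
\]
uniformly in $D$. For $k\in K$, the variance and the expected maximum of $R_k$ are bounded. Now \eqref{good} follows from \eqref{conc}.

\emph{Step 3: dependence on $y$.} Fix a realization of $R$ in $\Omega_D$, and let $y$ vary in the ball $|y|\le\sqrt{\eps u}$. Put
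\[
G_i^*(y)=\max_{s\in A_i}G_i(s,y),\qquad G_{D'}^*(y)=\max_{\mathbf s\in D'}\sum_{i\in I}w_iG_i(s_i,y).
\]
For $i\in I$, \eqref{slope} gives $G_i(s,y)\le\eps-\bar m_i(s)/2$. Using \eqref{slope} again,
\[
|\nabla_yG_i(s,y)|\le C\big(\eps-G_i(s,y)\big)/u .
\]
Therefore $|G_i^*|\le C\eps$ and $|G_D^*|\le C\eps$, and these functions are $C\eps/u$-Lipschitz. For every cell $D'$ we also have $G^*_{D'}\le C\eps$ and, almost everywhere, $|\nabla G_{D'}^*|\le C(\eps+|G_{D'}^*|)/u$.

Now $p_{D'}$ is proportional to $e^{uG_{D'}^*}$, and
\[
\log U_D(y)=u\Big(\sum_{i\in I}w_iG_i^*(y)+G_D^*(y)+u\Delta(\bt)\Big)-\log\sum_{D'}e^{uG_{D'}^*(y)} .
\]
The gradient of the last term has norm at most $C\sum_{D'}p_{D'}(\eps+|G_{D'}^*|)$. This is $O(\eps)$, because
\[
\sum_{D'}p_{D'}G_{D'}^*=\frac1u\Big(\log\sum_{D'}e^{uG^*_{D'}}+\sum_{D'}p_{D'}\log p_{D'}\Big)\ge G_D^*-\frac{\log n_u}{u}\ge-C\eps .
\]
We conclude that
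\begin{equation}\label{U}
U_D(y)=U_D(0)\,e^{O(\eps|y|)} .
\end{equation}

For $k\in K$ we have $G_k(s,y)\le\sqrt{\eps u}+\eps-\bar m_k(s)/2$. If $G_k(s,y)\ge-1$ for some $y$ in the ball, then $\bar m_k(s)\le C\sqrt{\eps u}$. By \eqref{slope}, $G_k(s,\cdot)$ then varies by at most $C\eps$ on the ball. Thus
\begin{equation}\label{Gk}
\max(G_k^*(y),-1)=\max(G_k^*(0),-1)+O(\eps).
\end{equation}

\emph{Step 4: integration over $y$.} Define
\[
\Lambda_0(v)=\sum_{D:\,\Delta(\bt_D)\le\eps/u}e^{-u^2\Delta(\bt_D)/2}\,\E_D\big[U_D(0);\ \Omega_D,\ G_K^*(0)>v\big].
\]
Each expectation here involves $R$ only. Since $Bb_I=b_K$, we have $M_K-BM_I=G_K^*(y)-BG_I^*(y)=G_K^*(y)+O(\eps)$. By \eqref{U}, the integral of $U_D(y)\varphi_\bt(y)$ over the ball is $U_D(0)(1+O(\eps))$. Together with \eqref{Gk}, this shows that for $|v|\le1/2$, up to negligible terms,
\begin{equation}\label{one}
(1-C\eps)\Lambda_0(v+C\eps)\le\Lambda(u,v)\le(1+C\eps)\Lambda_0(v-C\eps).
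\end{equation}

Next,
\[
F_0=e^{-uw_I^T(y+G_I^*(y))}\,1_{\{y+G_I^*(y)>0\}}\,1_{\{By+G_K^*(y)>0\}} .
\]
If $F_0>e^{-\eps u}$, then $|y|\le C\eps$. So we may restrict to a ball $|y|\le C_1\eps$, with $C_1$ so large that $|G_I^*(0)|\le(C_1-1)\eps$. On this ball, $U_D(y)\varphi_\bt(y)=U_D(0)\varphi(0)(1+O(\eps))$. The last indicator in $F_0$ lies between the indicators of $\{G_K^*(0)>C\eps\}$ and $\{G_K^*(0)>-C\eps\}$.

Substitute $z=u(y+G_I^*(0))$, whose range contains $\{|z|\le\eps u\}$. The Lipschitz bound of Step 3 gives $u(y+G_I^*(y))=z+O(\eps)$. Hence
\[
\int_{|y|\le C_1\eps}e^{-uw_I^T(y+G_I^*(y))}\,1_{\{y+G_I^*(y)>0\}}\,dy=(1+O(\eps))\prod_{i\in I}(w_iu)^{-1}.
\]
By \eqref{Psi} and \eqref{F0}, up to negligible terms,
\begin{equation}\label{two}
(1-C\eps)\Lambda_0(C\eps)\le P_0(u)/\Psi(u)\le(1+C\eps)\Lambda_0(-C\eps).
\end{equation}
Combining \eqref{one} with \eqref{two} and renaming $\eps$ proves (a).
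\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:rv}]
We drop the indices $ij$. Passing to asymptotically equivalent functions, we may assume that the components of $a$ are continuous and strictly decreasing. By Potter's bound \cite[Theorem 1.5.6]{BGT}, for small $\kappa>0$ and large $\lambda'\le\lambda''$,
\[
a^{(n)}(\lambda')/a^{(n)}(\lambda'')\le C(\lambda''/\lambda')^{1/\kappa}.
\]
For small $s-t\neq0$, let $\lambda^*$ solve $|(s-t)/a(\lambda^*)|=1$. Then $\lambda^*\to\infty$ as $s-t\to0$, and ii) gives $\delta(s,t)\asymp1/\lambda^*$.

If $|z|\ge1$, then $\lambda\ge\lambda^*$ and $|z|\le C(\lambda/\lambda^*)^{1/\kappa}$. If $|z|\le1$, then $\lambda\le\lambda^*$ and $1\le C|z|(\lambda^*/\lambda)^{1/\kappa}$. For $1\le|z|\le4\sqrt N$, the quantity $\lambda\delta(s,t)$ is bounded, by ii). If $|s-t|$ is bounded away from zero, then $\lambda\delta(s,t)\ge c\lambda\ge c|z|^\kappa$. These estimates prove (a).

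If (b) fails, there is a sequence along which $\lambda\to\infty$, $\lambda|\delta(s',t)-\delta(s,t)|\to\infty$, and $\delta(s',t)/\delta(s,t)$ stays away from $1$. By ii), $|z|\to\infty$. Since $\delta$ is continuous and positive off the diagonal, $s-t\to0$. Then $\lambda/\lambda^*\to\infty$, so $(s'-s)/a(\lambda^*)\to0$. Applying ii) at $\lambda^*$ gives $\delta(s',t)/\delta(s,t)\to1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:bound}]
Fix $i\in I$ and put $\mu_i(z)=u^2w_im_i(t_i+q_iz)$. Under $\P_\bt$,
\[
Y_i(z)=\tilde Y_i(z)+\mu_i(0)-\mu_i(z),
\]
where $\tilde Y_i$ is centered and $\Var\tilde Y_i(z)\le2\mu_i(z)$. Note that $\sum_{i\in I}\mu_i(0)=u^2\Delta(\bt)$.

Let $z_i$ be the vector whose $n$th component is that of $(t_j-t_i)/q_i$, for an index $j$ with $\ell_{ij}^{(n)}=q_i^{(n)}$. By Lemma \ref{lem:rv}(a), $\mu_i(z)\ge c|z-z_i|^\kappa-C$ whenever $t_i+q_iz\in E$.

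For $\bk\in\mathbb Z^N$, let $Q_\bk=\bk+[-2,2]^N$. We consider only those $\bk$ with $t_i+q_iQ_\bk\subset E$. For large $u$, these include all $\bk$ for which $Q_\bk$ meets $S_i^u$. Since $q_i\le\ell_{ii}$, Lemma \ref{lem:rv}(a) gives
\begin{equation}\label{holder}
\E_\bt\big(\tilde Y_i(z)-\tilde Y_i(z')\big)^2\le C|z-z'|^\kappa,\qquad z,z'\in Q_\bk .
\end{equation}
By Dudley's entropy bound \cite[Theorem 1.3.3]{AT} and \eqref{conc}, the oscillation of $\tilde Y_i$ on $Q_\bk$ has exponential moments of every order, uniformly in $u$, $\bt$ and $\bk$. By Lemma \ref{lem:rv}(b), the oscillation of $\mu_i$ on $Q_\bk$ is at most $\eta\mu_i(\bk)+C_\eta$.

Let $O_\bk$ be the oscillation of $Y_i$ on $Q_\bk$. Given $p>0$, take $\eta=1/(32p)$. We have $\E_\bt e^{\tilde Y_i(\bk)/4}\le e^{\mu_i(\bk)/16}$, so the Cauchy--Schwarz inequality yields
\begin{equation}\label{cube}
\E_\bt e^{pO_\bk+Y_i(\bk)/8}\le C_p\,e^{\mu_i(0)/8-\mu_i(\bk)/16}\le C_p\,e^{\mu_i(0)/8-c|\bk-z_i|^\kappa}.
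\end{equation}
This estimate does not use thickness.

Let $\bk$ be a lattice point nearest to a maximizer of $Y_i$ on $S_i^u$. Thickness gives $\cR_{S_i^u}(Y_i)\le Ce^{O_\bk}$. Moreover $Y_i(\bk)+O_\bk\ge Y_i(0)=0$, because $0\in S_i^u$. Hence
\[
\cR_{S_i^u}(Y_i)^p\le C\sum_\bk e^{(p+1/8)O_\bk+Y_i(\bk)/8}.
\]
Take $p=2|I|$. By \eqref{cube} and H\"older's inequality,
\begin{equation}\label{L2}
\E_\bt\prod_{i\in I}\cR_{S_i^u}(Y_i)^2\le Ce^{u^2\Delta(\bt)/8}.
\end{equation}

Finally, let $\|\tilde X\|=\max_E|\tilde X|$. By \eqref{tilt}, $|M_i-ub_i|\le\|\tilde X\|+Cu\Delta(\bt)$ for $i\in I$, and $M_k-ub_k\le\|\tilde X\|-\psi_k^u$ for $k\in K$. Since $Bb_I=b_K$ and $\|\tilde X\|$ has all exponential moments,
\[
\P_\bt(M_K-BM_I>-1)\le C\exp\Big(Cu\Delta(\bt)-\sum_{k\in K}\psi_k^u\Big).
\]
The lemma follows from this, \eqref{L2} and the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:limit}]
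By ii), for $i,j\in I$ and locally uniformly in $z,z'$,
\[
u^2w_iw_j\,\delta_{ij}(t_i+q_iz,\,t_j+q_jz')\to f_{ij}(z,z').
\]
This gives the limit of $u^2\Delta(\bt)$. It also shows that the mean and covariance of $(Y_i)$ under $\P_\bt$ converge locally uniformly to \eqref{W}. By \eqref{holder}, $(Y_i)$ converges weakly, for locally uniform convergence, to a continuous Gaussian field $(W_i)$.

For $i\in I$ and any $j$, \eqref{CS} gives
\[
|\Cov(\tilde Y_i(z),\tilde X_j(t_i))|=uw_i\delta_{ij}(t_i+q_iz,t_i)\le C\sqrt{\delta_{jj}(t_i+q_iz,t_i)}\to0 .
\]
Also $\tilde X_j(t_i)-\tilde X_j(t)\to0$ in $L^2$. Hence $((Y_i),\tilde X(t))$ converges weakly to $((W_i),\xi)$, with $\xi$ independent of $(W_i)$.

The quantities $\mu_i(0)$ and $z_i$ in \eqref{cube} are now bounded. Therefore
\[
\lim_{T\to\infty}\limsup_{u\to\infty}\ \E_\bt\Big(\sum_{|\bk|>T}\sup_{Q_\bk}e^{Y_i}\Big)^{1/8}=0 .
\]
By Fatou's lemma, the same estimate holds for $W_i$. In particular $0<\cR_{S_i}(W_i)<\infty$ almost surely. Moreover, the supremum and the integral in $\cR_{S_i^u}(Y_i)$ may be truncated to a large cube, with an error that is uniformly small in probability.

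On a cube, $S_i^u$ fills $S_i$ in measure, and hence becomes dense in it. So the truncated suprema and integrals converge. It follows that $\cR_{S_i^u}(Y_i)$ converges in law to $\cR_{S_i}(W_i)$, jointly in $i\in I$ and jointly with $\tilde X(t)$.

For $k\in K$, assumption ii) gives $um_k(t_k+q_kz)\to\sum_jw_jh_{kj}(t,x_{kj}+\theta_{kj}z)$ locally uniformly. By Lemma \ref{lem:rv}(a), the left side is at least $c|z|^\kappa-C$ on $S_k^u$. Since $S_k^u$ becomes dense in $\R^N$, we get $\psi_k^u\to\psi_k$. For $i\in I$, on the other hand, $u\min_{A_i}m_i\le Cu\Delta(\bt)\to0$.

For all $i\in I\cup K$, the function $um_i$ tends to infinity uniformly on $A_i$ outside each neighborhood of $t$. By \eqref{tilt} and the continuity of $\tilde X$, in probability,
\[
M_i-ub_i=\tilde X_i(t)+o(1)\quad(i\in I),\qquad M_k-ub_k=\tilde X_k(t)-\psi_k+o(1)\quad(k\in K).
\]
Thus $M_K-BM_I$ converges in law to $\zeta-(\psi_k)_{k\in K}$, jointly with the ratios and independently of their limits. The vector $\zeta$ is nondegenerate, so Fatou's lemma gives the asserted positive lower bound. For thick sets, \eqref{L2} provides uniform integrability, and hence convergence.
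\end{proof}

\end{document}
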